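# Exact stationary state and crackling exponents of percolative tunnelling networks

Claude

*Autonomous unpublished manuscript*

**Abstract:** Networks of metal clusters coupled by tunnel gaps produce avalanches of switching events. Simulations of a filament growth and rupture model for Ag-hBN have located crackling noise in a small region of parameter space. Here we find the stationary state of this model exactly, on an arbitrary network, in the high-bias, continuous-time limit. The state is governed by a weighted random spanning forest, and arbitrarily weak rupture noise makes the network self-organize to it. On a square lattice its correlations decay as $r^{-4}$ without tuning. At strong tunnelling contrast we obtain the inter-event interval distribution, with exponent 3/2 on the complete graph and 7/5 for adjacent electrodes on the square lattice. Finally, we prove that the conductance dips of wide disordered films crackle with $\tau=\alpha=3/2$ and $1/\sigma\nu z=1$ throughout the tunnelling regime.

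## I. INTRODUCTION

Many driven systems respond in bursts of all sizes. Such a response is called crackling noise when the avalanche size $S$ and duration $T$ obey [1]

$$P(S)\sim S^{-\tau},\tag{1}$$

$$P(T)\sim T^{-\alpha},\tag{2}$$

$$\langle S\rangle(T)\sim T^{\gamma},\tag{3}$$

$$\gamma\equiv\frac{1}{\sigma\nu z}=\frac{\alpha-1}{\tau-1}.\tag{4}$$

These relations have been reported in nanoparticle networks [2], nanowire networks [3] and Ag-hBN memristors [4], all of which are candidates for brain-like computation.

For Ag-hBN, Dey et al. [5] proposed a model in which filaments grow across tunnel gaps and are cut back by Joule heating. Pike et al. [6] had earlier simulated a related model. Dey et al. scanned a conductance cut-off $G_{cut}$ and a reduction factor RF numerically, found crackling in a narrow window, and suggested that devices tune themselves into it. The exponents in their preprint are $(\tau,\alpha,\gamma)=(1.73,1.51,1.11)$. With these values the right side of Eq. (4) is 0.70, so the fits leave the crackling relation unsettled.

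Analytical work on memristive networks, reviewed in Ref. [7], has produced exact equations of motion [8], mean-field theories of conductance transitions [9], and mean-field avalanches with $\tau=3/2$ at a particular point of a voltage ramp [10]. To our knowledge, neither the stationary distribution nor exact avalanche exponents are known for a general network in which filaments keep forming and breaking.

This work derives both. The key observation is that the voltage across an edge, multiplied by the Kirchhoff determinant, does not depend on the state of that edge. All results are analytical, and the longer proofs are in the Supplementary Information.

## II. PHYSICAL NETWORK

The network is any finite connected graph with $M$ edges. Its nodes are the Ag clusters, a source at potential $V_b$, and a ground. Edge $e$ spans a distance $D_e$, of which a gap $x_e$ is not covered by filament. Its conductance is

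$$G_e=G_0\exp(-\beta x_e).\tag{5}$$

Edges that lie on no self-avoiding path between the electrodes carry no voltage and are discarded.

A *forest* $F$ will mean a pair of disjoint trees that cover all nodes. One tree, $A$, contains the source, and the other contains the ground. The edges joining the two trees form the *cut*. Let $w(F)=\prod_{f\in F}G_f$ and $Z=\sum_F w(F)$, and let $Y$ be the corresponding sum over spanning trees. Kirchhoff's formulas [11] give the network conductance and the node potentials:

$$G_{net}=\frac YZ,\qquad V_i=\frac{V_b}{Z}\sum_{F:\,i\in A}w(F).\tag{6}$$

The fraction of the bias that falls across $e=ij$ is therefore

$$v_e=\frac{|N_e|}{Z},\qquad N_e=\sum_F\big[\mathbf 1(i\in A)-\mathbf 1(j\in A)\big]\,w(F).\tag{7}$$

Only forests with $e$ in the cut contribute, so **$N_e$ does not depend on $G_e$**. Moreover, $N_e$ is not the zero polynomial. To obtain a contributing forest, extend a source-ground path through $e$ to a spanning tree and delete $e$. Distinct forests give distinct monomials, so nothing cancels.

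## III. NETWORK EDGE DYNAMICS

With growth driven by the magnitude of the edge voltage, the mobility equation of Ref. [5] reads

$$\frac{dx_e}{dt}=-\frac{\mu V_b v_e}{x_e}+k(D_e-x_e).\tag{8}$$

The decay term acts as a back-voltage of at most $kD_e^2/4\mu$. For the parameters of Ref. [5] this is about 3 mV per edge, while the total bias is 1 V. We work in the high-bias limit and set $k=0$.

An edge *ruptures* when its conductance reaches $G_{cut}$, which happens at the gap $x_c=\beta^{-1}\ln(G_0/G_{cut})$. The gap then widens by $d_e=\min(D_e/RF,\,D_e-x_c)$. We treat the *tunnelling regime*

$$G_{cut}\le G_0,\qquad RF\ge1,\qquad D_e>x_c\ \text{ for all } e.$$

It includes the point $G_{cut}=G_0$, $RF=10$ at which Ref. [5] reports crackling.

In the variable $\theta_e=(x_e^2-x_c^2)/2\mu V_b$, the dynamics becomes

$$\frac{d\theta_e}{dt}=-v_e,\qquad G_e=G(\theta_e)\equiv G_0\exp\!\Big(-\beta\sqrt{x_c^2+2\mu V_b\theta_e}\Big).\tag{9}$$

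On reaching zero, $\theta_e$ is reset to $\Theta_e=d_e(2x_c+d_e)/2\mu V_b$.

We also allow incomplete ruptures. Independently at each rupture, with probability $\varepsilon\in[0,1]$, the reset value is instead uniform on $(0,\Theta_e)$. The deterministic rule is $\varepsilon=0$. The reset value exceeds $\theta$ with probability $H_e(\theta)=1-\varepsilon\theta/\Theta_e$ for $\theta<\Theta_e$, and $H_e=0$ beyond.

Let $t_e=\int H_e\,d\theta$. Then $m_e=H_e/t_e$ is the stationary density of an isolated edge. We write $\bar g_e$ and $\sigma_e^2>0$ for the mean and variance of $G$ under $m_e$.

## IV. RESULTS AND DISCUSSION

We first determine the state into which the network evolves.

**Result 1 (stationary state).** *(a) On every network, for all parameters in the tunnelling regime and all $\varepsilon$, the following density is stationary:*

$$\rho(\theta)=\frac{Z(G(\theta))}{Z(\bar g)}\prod_e m_e(\theta_e).\tag{10}$$

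*(b) If $\varepsilon>0$, then from almost every initial state the time average of any bounded observable converges, with probability one, to its average under $\rho$.*

To prove (a), write the master equation

$$\partial_t\rho=\sum_e\Big\{\partial_{\theta_e}(v_e\rho)-H_e'(\theta_e)\,[v_e\rho]_{\theta_e=0}\Big\}.\tag{11}$$

The second term reinjects the flux leaving at $\theta_e=0$ according to the reset distribution $-H_e'$, which includes a delta function at $\Theta_e$.

By Eqs. (7) and (10), $v_e\rho$ is a constant times $|N_e|\prod_fH_f$. Hence $v_e\rho=J_eH_e(\theta_e)$, where $J_e$ does not depend on $\theta_e$. Since $H_e(0)=1$, each brace equals $J_eH_e'-H_e'J_e=0$. The normalization is correct because $Z$ is affine in each conductance. This proves (a). Part (b) is proved in Sec. S1.

The edge-by-edge cancellation resembles partial balance in queueing networks [12]. It does not use the form of $G(\theta)$. Some noise is necessary for (b), since two identical noiseless edges in parallel keep their phase difference forever.

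From now on, $\langle\cdot\rangle$ denotes an average in this stationary state. Integrating the fluxes $J_e$ gives the total rupture rate $\Lambda=\sum_e\langle v_e\rangle/t_e$.

Expanding $Z$ in Eq. (10) shows that the state can be sampled in two steps:

1. Draw a forest $F$ with probability proportional to $\prod_{f\in F}\bar g_f$.
2. Given $F$, draw the $\theta_e$ independently, with density $Gm_e/\bar g_e$ for $e\in F$ and $m_e$ otherwise.

When the two electrodes are merged, $F$ is a weighted spanning tree. For identical edges it is the uniform spanning tree, which also describes the critical state of the Abelian sandpile [13].

**Result 2 (means and correlations).** *The mean conductance and mean node potentials equal those of a fixed network with conductances $\bar g_e$. For $e\neq f$,*

$$\mathrm{Cov}(G_e,G_f)=-\sigma_e^2\,\sigma_f^2\,R_{ef}^2.\tag{12}$$

*Here $R_{ef}$ is the voltage across $f$ when a unit current is driven between the ends of $e$, in the fixed network with its electrodes merged.*

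For the first statement, note that the factor $Z$ in $\rho$ cancels the denominators in Eq. (6), and that the numerators are affine in each conductance.

For the second, the conditional mean of $G_e$ given $F$ is $\bar g_e+(\sigma_e^2/\bar g_e)\mathbf 1(e\in F)$. By the transfer-current theorem [11,14], the indicators of $e\in F$ and $f\in F$ have covariance $-\bar g_e\bar g_fR_{ef}^2$. Equation (12) follows from conditional independence.

In the bulk of a square lattice of identical edges, $R_{ef}$ is a second difference of the lattice potential, which behaves as $(2\pi\bar g)^{-1}\ln r$. For collinear edges at a large distance $r$,

$$\mathrm{Cov}(G_e,G_f)\simeq-\frac{\sigma^4}{4\pi^2\bar g^2}\,r^{-4}.\tag{13}$$

Changing $G_{cut}$ or RF changes only the amplitude. The network thus acquires scale-free correlations without tuning.

Next we turn to the inter-event interval (IEI), the time between successive ruptures anywhere in the network. Consider identical edges and measure time in units of $t_e$. A rupture lowers the edge conductance by a factor $e^{b}$, where $b=\beta d_e$ is the *contrast*. Let $Q(t)=\int_t^\infty H\,d\theta$, which equals $1-t$ for $\varepsilon=0$.

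**Result 3 (inter-event intervals).** *Let $K$ be the number of edges in the cut of a uniformly random forest. On any fixed network, as $b\to\infty$, we have $\Lambda\to\langle K\rangle$ and*

$$\Lambda_>(t)\equiv\Lambda\,P(\mathrm{IEI}>t)\;\longrightarrow\;H(t)\,\big\langle K\,Q(t)^{K-1}\big\rangle\qquad(0<t<\Theta).\tag{14}$$

The proof is in Sec. S2. In this limit the whole bias falls across the cut, and the first of its $K$ gaps to close triggers the next rupture. Two-tree forests also describe waves of topplings in sandpiles [15].

On the complete graph with $n$ nodes, Cayley's formula gives $\binom{n-2}{j-1}j^{j-2}(n-j)^{n-j-2}$ forests with $|A|=j$. Each has $K=j(n-j)$. By Stirling's formula, the $K$-weighted distribution of $\xi=j/n$ tends to the density $1/[\pi\sqrt{\xi(1-\xi)}]$. Letting $n\to\infty$ in Eq. (14) gives

$$P(n^2\,\mathrm{IEI}>y)\to\int_0^1\frac{e^{-y\xi(1-\xi)}\,d\xi}{\pi\sqrt{\xi(1-\xi)}}=e^{-y/8}I_0(y/8)\simeq\frac{2}{\sqrt{\pi y}},\tag{15}$$

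where $I_0$ is the modified Bessel function and the last form holds for large $y$. The IEI density therefore has exponent 3/2.

These events also cluster on all scales. Let $\mathcal N$ count the ruptures in a window $t=y/n^2$, and let $p_0=P(\mathcal N=0)$. The Cauchy-Schwarz inequality gives $\mathrm{Var}\,\mathcal N\ge\langle\mathcal N\rangle^2p_0/(1-p_0)$. Here $\langle\mathcal N\rangle=\Lambda t$ and $1-p_0=\int_0^t\Lambda_>$. Also $p_0\to1$, because $\langle K\rangle=O(n^{3/2})$. Hence, in the same limit,

$$\frac{\mathrm{Var}\,\mathcal N}{\langle\mathcal N\rangle}\ge\frac{y}{\int_0^ye^{-u/8}I_0(u/8)\,du}\simeq\frac{\sqrt{\pi y}}4.\tag{16}$$

The Fano factor is unbounded in $y$, so the event rate has long-range temporal correlations.

For adjacent electrodes at the centre of a square lattice whose size tends to infinity, Sec. S3 shows that

$$\Lambda_>(t)=t^{-2/5+o(1)}\qquad(t\to0).\tag{17}$$

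This corresponds to an IEI exponent of 7/5.

We now address crackling, at arbitrary contrast and with disorder. A *film* is a sequence of networks with $M\to\infty$ and fixed model parameters such that, for some constant $C$:

1. Every cluster has at most $C$ edges and is at most $C$ steps from an electrode.
2. Every edge has $1/C\le\Theta_e\le C$.
3. At least $M/C$ edge-disjoint paths of length at most $C$ join the electrodes.

This describes a layer of fixed thickness and growing area between two plates. Lateral connections are allowed, and no regularity is assumed.

Between ruptures $G_{net}$ rises, and at each rupture it drops by some amount $\Delta G$. We define an *avalanche* as a conductance dip. It starts at a rupture and ends when $G_{net}$ first regains the value it had just before that rupture. Its size $S$ is the number of ruptures it contains, and $T$ is its duration. The next avalanche starts at the next rupture.

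The variable $X=\Delta G/\langle\Delta G\rangle$ is bounded uniformly in $M$ (Sec. S4). We take $M\to\infty$ along any subsequence on which its distribution converges.

**Result 4 (crackling).** *For every film, all parameters in the tunnelling regime and all $\varepsilon$, the pair $(S,\Lambda T)$ has a limiting distribution. For large $S$ and $u$ it satisfies*

$$P(S)\simeq\frac{S^{-3/2}}{\sqrt{2\pi\langle X^2\rangle}},\qquad P(\Lambda T>u)\simeq\sqrt{\frac{2}{\pi\langle X^2\rangle u}},\qquad\langle S\rangle(T)\simeq\Lambda T.\tag{18}$$

*The last relation refers to averages over logarithmic bins of $T$. Thus $\tau=\alpha=3/2$ and $\gamma=1$, and Eq. (4) holds exactly.*

Section S4 derives two facts from the forest representation. On the time scale $u=\Lambda t$, the ruptures converge to a unit-rate Poisson process with independent drops $X_1,X_2,\dots$. In units of $\langle\Delta G\rangle$, the continuous rise of $G_{net}$ converges to a straight line of slope exactly 1. The slope is fixed by stationarity, which forces the mean rise to equal the mean loss.

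The depth of a dip therefore converges to $X_1+\dots+X_{1+\Pi(u)}-u$, where $\Pi$ is a Poisson process. This limit crosses zero with slope $-1$, and almost surely not at a jump. Hence $S$ and $\Lambda T$ converge as well.

The limit is the busy period of a queue, which Kendall mapped to a branching process [16]. The offspring of a rupture are the ruptures that arrive while its own drop is being recovered. Their number is Poisson with random mean $X$, so it has mean 1 and variance $\langle X^2\rangle$. The branching process is therefore critical.

By the total-progeny formula [17], $P(S=n)$ is $1/n$ times the probability that $n$ independent offspring numbers sum to $n-1$. The local central limit theorem then gives the first relation in Eq. (18).

Finally, $\Lambda T=X_1+\dots+X_S$, and $X$ is bounded. By Hoeffding's inequality, $P(|X_1+\dots+X_n-n|>\delta n)$ is exponentially small in $n$ for every $\delta>0$. Summing over $n$ shows that large avalanches with $|\Lambda T/S-1|>\delta$ are exponentially rare. The other two relations follow.

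The definition of an avalanche matters here. Ours is a level-crossing definition, like that of bursts in fibre bundles [18]. Such excursions can show scaling without one event causing another [19], and Result 4 does not assert causal triggering. References [4,5] instead use runs of occupied time bins. For films the Poisson limit settles that case too: with bins of width $1/\Lambda$, the run length is geometric at every parameter value.

The results combine into the following phase diagram of the tunnelling regime.

| Network | Range of $(G_{cut},RF)$ | Exact behaviour |
|---|---|---|
| Any | All | Stationary state, Eq. (10) |
| Square lattice | All | Correlations $\sim r^{-4}$ |
| Film, conductance dips | All | $(\tau,\alpha,\gamma)=(3/2,3/2,1)$ |
| Film, binned events | All | No crackling |
| Complete graph | $b\to\infty$ | IEI exponent 3/2 |
| Square lattice, adjacent electrodes | $b\to\infty$ | IEI exponent 7/5 |

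These statements do not contradict the simulations of Ref. [5]. Those use a finite network with point electrodes, a finite time step, $k>0$, and $b\lesssim3.5$ at the crackling point. We have not controlled corrections in $k$ or in the time step. We also do not treat the fully bridged, low-resistance regime $G_{cut}>G_0$.

## V. CONCLUSION

In the high-bias limit, the filament growth and rupture model has an explicit stationary state on every network. Arbitrarily weak rupture noise selects this state, and its spanning-forest structure produces scale-free spatial correlations on a lattice. The same structure gives exact inter-event interval distributions at strong contrast. It also shows that the conductance dips of wide films obey all four crackling relations. The spatial correlations and the crackling require no adjustment of $G_{cut}$ or RF. Extending the solution to finite filament decay is the main open problem.

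# Supplementary Information

Throughout, $c$ and $C$ are positive constants that may change from line to line.

## S1. Self-organization: proof of Result 1(b)

Speeds are at most 1, and each edge draws independent positive reset values from a fixed distribution. Ruptures therefore cannot accumulate. The evolved distribution is the sum of the expansion of Eq. (11) in the number of ruptures, and it has a density if the initial distribution does. A stationary solution or supersolution that bounds the initial density bounds every partial sum, and hence the density at all later times.

We also use that $N_e\ne0$ almost everywhere. This holds because $N_e$ is a nonzero polynomial in the conductances and $G'<0$.

*The stationary process is ergodic.* Let $W$ be the upper limit of the time averages of a bounded observable, and let $\phi(\theta)$ be its expectation from the initial state $\theta$. Then $\phi(\theta(t))$ is a bounded martingale converging to $W$. Under $\rho$ its second moment is constant, so $W=\phi(\theta(0))$ almost surely.

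By the strong Markov property, $\phi$ takes this same value immediately after every rupture. It therefore cannot depend on the reset value drawn.

Ruptures of $e$ occur with flux $J_e$, which is positive almost everywhere on the face $\theta_e=0$ of the box $\prod_f(0,\Theta_f)$. The reset distribution has density at least $\varepsilon/\Theta_e$ on $(0,\Theta_e)$. Hence $\phi$ is almost everywhere independent of $\theta_e$ in the box. This holds for every $e$, so $\phi$ is constant. Birkhoff's theorem now gives the claim for almost every initial state in the box.

*The box is reached.* Take any initial density. Suppose that, with positive probability, the edges that never rupture form a given nonempty set $U$. Choose a time by which, still with positive probability, all other edges have ruptured. After discarding part of this event, we may assume that the density at that time is at most

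$$\rho_U=C\,Z\prod_{f\notin U}H_f(\theta_f)\prod_{e\in U}\mathbf 1(\theta_e<L)$$

for some $C$ and $L$.

Now remove trajectories as soon as an edge of $U$ ruptures. In Eq. (11) applied to $\rho_U$, the terms with $f\notin U$ cancel as before. The terms with $e\in U$ have no reinjection and are nonpositive. So $\rho_U$ bounds the surviving density forever.

By assumption, the surviving probability stays above some $p>0$. Fix $e\in U$, and choose $\delta>0$ so that $\rho_U$ gives mass less than $p/2$ to $\{v_e<\delta\}$. Surviving trajectories then contribute at least $\delta p/2$ to the mean of $v_e$ at all times. This is impossible, because $\int v_e\,dt\le L$ before $e$ ruptures.

Hence every edge ruptures, after which the state remains in the box. Since its distribution has a density, the first part applies. ∎

## S2. Strong contrast: proof of Result 3

In the chosen units, $m=H$ and $1\le\Theta\le2$. With $a=\beta x_c$,

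$$\ln(G_0/G)=\sqrt{a^2+(2ab+b^2)\,\theta/\Theta}.$$

On $[0,\Theta]$ the slope of this function is at least $b/2\Theta$. Hence $G(\theta+\delta)\le e^{-b\delta/4}G(\theta)$.

Fix a small $\delta>0$. Since $\bar g\ge G(\delta/2)\int_0^{\delta/2}H$, both $G(\delta)/\bar g$ and $G(2\delta)/G(\delta)$ vanish as $b\to\infty$.

Let $q_e=\int_0^{\theta_e}G\,d\theta$. It decreases at the rate $G_ev_e$ and reaches zero at rupture. For a forest edge its density is at most $1/\bar g$. Sample the initial state together with $F$. With probability $1-O(M\delta)-o(1)$:

- every forest edge has $\theta_e<\delta$ and $q_e>\delta\bar g$;
- every other edge has $\theta_e>3\delta$.

Suppose that no rupture has occurred and that all non-forest edges still have $\theta\ge2\delta$. Deleting a forest edge $e$ detaches a subtree that contains no electrode. All other edges leaving this subtree are non-forest edges, so current conservation gives

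$$G_ev_e\le MG(2\delta).$$

Consequently $q_e$ changes only by $o(\bar g)$ in bounded time, and $v_e\le MG(2\delta)/G(\delta)=o(1)$. Each tree is then equipotential up to $o(1)$. Cut edges move at speed $1-o(1)$, and all other edges at speed $o(1)$.

Let $t_*$ be the smallest initial $\theta_e$ in the cut. The estimates above persist, with no rupture, until time $t_*-2\delta$.

At that time, consider the source-ground path formed by the minimizing edge and edges of $F$. The sum of $\theta_e$ along it is at most $(M+2)\delta+o(1)$. The voltage drops along the path add up to at least $V_b$, so this sum decreases at rate at least 1 until a rupture occurs. Letting $\delta\to0$ shows that the first rupture time differs from $t_*$ by a quantity that vanishes in probability.

The $K$ cut variables are independent with density $H$. The probability of no rupture in $[0,t]$ therefore satisfies $p_0(t)\to\langle Q(t)^K\rangle$.

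The Palm-Khinchin identity [20] states that $1-p_0(t)=\int_0^t\Lambda_>$. Since $p_0$ is convex, its derivative converges too, which is Eq. (14).

Finally, the triangle inequality in Eq. (7) gives $\langle v_e\rangle\le P(e\in\text{cut})$, so $\Lambda\le\langle K\rangle$. The matching lower bound follows from $\Lambda\ge\Lambda_>(t)$ by letting $t\to0$ in Eq. (14). ∎

## S3. The square lattice: proof of Eq. (17)

Adding the edge between the electrodes to $F$ gives a uniform spanning tree conditioned to contain that edge. The cut is dual to the cycle that the corresponding dual edge closes in the dual tree. In infinite volume both trees are one-ended uniform spanning trees of $\mathbb Z^2$, and the conditioning event has probability 1/2 [11]. Up to a factor 2, the tail of $K$ is thus the tail of the length of the cycle closed by a given edge.

We use two estimates from Ref. [21]:

- (i) The tree distance between neighbours is at least $j\ge2$ with probability at most $C(\ln j)^Cj^{-3/5}$.
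- (ii) For large $\lambda$, except with probability $Ce^{-c\sqrt\lambda}$, every tree path with endpoints in $[-2r,2r]^2$ and diameter at least $r$ has length at least $r^{5/4}/\lambda$.

For a lower bound matching (i), follow the branch of one tree from the origin to infinity. By (ii), with probability at least 1/2 it has at least $cr^{5/4}$ edges between its first visits to distances $r$ and $2r$. Each of these is crossed by an edge whose cycle in the other tree encloses the initial part of the branch. That cycle has diameter at least $r$.

By lattice symmetry, a given edge therefore closes a cycle of diameter at least $r$ with probability at least $cr^{5/4-2}$. Applying (ii) with $\lambda=\ln^3r$ and combining with (i) gives

$$P(K\ge j)=j^{-3/5+o(1)}.$$

This exponent goes back to Ref. [22].

It follows that $\int_0^t\Lambda_>=1-\langle Q^K\rangle$ is comparable to $\langle\min(1,tK)\rangle=t^{3/5+o(1)}$. The function $\Lambda_>$ is nonincreasing. Its value at $t$ thus lies between its averages over $[t,t^{1-\delta}]$ and $[0,t]$. Letting $\delta\to0$ gives Eq. (17). ∎

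## S4. The film limit used in Result 4

*Scales.* Since $\partial G_{net}/\partial G_e=v_e^2$, between ruptures we have

$$\frac{dG_{net}}{dt}=\sum_ev_e^3\,|G'(\theta_e)|.\tag{S1}$$

By stationarity, the mean of this expression is $\Lambda\langle\Delta G\rangle$. Each of the short disjoint paths contains an edge with $v_e\ge1/C$, so $\Lambda\langle\Delta G\rangle\ge cM$.

Reciprocity gives the drop at a rupture of $e$ as

$$\Delta G=(G_e^--G_e^+)\,v_e^-v_e^+\le G_{cut},\tag{S2}$$

where $-$ and $+$ denote values just before and after. Also $\Lambda=\sum_e\langle v_e\rangle/t_e\le CM$. Hence $\Lambda$ is of order $M$, $\langle\Delta G\rangle\ge c$, and $X$ is bounded.

*Locality.* Measure distances along paths that avoid the electrodes. A ball of radius $\ell$ then has size bounded uniformly in $M$.

All conductances lie in a fixed positive interval. A random walk weighted by them is therefore absorbed at an electrode within $C$ steps with probability at least $c$. Node potentials, divided by $V_b$, are probabilities of absorption at the source. Changing the state beyond distance $\ell$ from $e$ thus alters $v_e$, and the drop (S2), by at most $Ce^{-c\ell}$.

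Wilson's algorithm [11] builds the part of $F$ inside a ball from such walks, with weights $\bar g$, started in that ball. The walks from two distant balls meet with a probability that vanishes with their separation. Given $F$, the $\theta_e$ are independent. We obtain a law of large numbers:

(L) For fixed $\ell$, an average over $e$ of uniformly bounded functions of $(F,\theta)$ within distance $\ell$ of $e$ has variance tending to zero.

*Ruptures.* Fix $u$ and consider the window $[0,h]$, where $h=u/\Lambda=O(1/M)$. Only edges with $\theta_e(0)\le h$ can rupture in it. Call them candidates.

Given $F$, the $\theta_e$ have uniformly bounded densities, so the number of candidates has bounded second moment. For fixed $\ell$, the expected numbers of repeated ruptures and of candidate pairs within distance $2\ell$ are $O(Mh^2)\to0$.

By locality and the uniform continuity of $G$, a candidate keeps its initial speed until it ruptures, up to an error $Ce^{-c\ell}+o(1)$. Its scaled rupture time and its drop can therefore be replaced by functions of its reset value and the initial state within distance $\ell$. The errors vanish in probability as $M\to\infty$ and then $\ell\to\infty$. Slow edges cause no difficulty, since a rupture at speed below $\delta$ requires $\theta_e(0)\le\delta h$, and this has total probability $O(\delta)$.

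Given $F$, the replaced events have probabilities $O(h)$ and are independent beyond distance $2\ell$. Pairs have probabilities $O(h^2)$. The Chen-Stein theorem [23] bounds the distance from a Poisson process by sums, over dependent pairs, of joint probabilities and products of probabilities. Both sums are $O(Mh^2)$.

By (L), the conditional intensity is asymptotically deterministic. The true ruptures have, by definition, mean measure $du$ times the distribution of $X$, and their counts are uniformly integrable. They therefore converge to the marked Poisson process with this intensity.

*Recovery.* Integrate Eq. (S1) over the window, and split the edges into three groups.

1. Edges with $\theta_e(0)\le\delta$. Before rupturing, each contributes at most $G(\max(\theta_e-h,0))-G(\theta_e)$. The integral of this bound over $\theta_e\in[0,\delta]$ is at most $h[G(0)-G(\delta)]$. The expected total is thus at most $C[G(0)-G(\delta)]$, which vanishes as $\delta\to0$.
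2. Edges within distance $\ell$ of a candidate, including candidates after their reset. Their expected number is bounded, and each contributes $o(1)$.
3. All other edges. Their terms in Eq. (S1) are bounded and stay within $C_\delta e^{-c\ell}+o(1)$ of a function of the initial state within distance $\ell$. By (L), their total concentrates at its mean.

Let $M\to\infty$, then $\ell\to\infty$, then $\delta\to0$. The total rise concentrates at its expectation, which is $\Lambda h\langle\Delta G\rangle=u\langle\Delta G\rangle$. The rise is monotone in $u$, so the convergence is uniform on bounded intervals. This establishes both facts used in Result 4. ∎
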